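# Exact Turán theorems in sparse random hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a $k$-uniform hypergraph whose Turán problem is degree-stable with respect to a partition pattern with unique, positive optimal part proportions. We determine the threshold at which every largest $F$-free subgraph of the random hypergraph $G^k(n,p)$ follows that pattern exactly. No balancedness assumption on $F$ is needed. The threshold either has order $n^{-1/m(F)}$, or is sharp and equal to $\theta n^{-1/m(F)}(\log n)^{1/\ell}$ with explicit $\theta$ and $\ell$. This answers the question of Babai, Simonovits and Spencer for every nonbipartite edge-critical graph, and gives the sharp threshold $\sqrt{18\log n}/n$ for the generalized triangle $F_5$. We also prove a conjecture of DeMarco and Kahn on maximum cuts.

## 1. Introduction

### 1.1 Previous results

Suppose that the largest $F$-free $k$-graphs on $n$ vertices are partite in some sense. For which $p$ is the same true of the largest $F$-free subgraphs of $G=G^k(n,p)$? Put
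$$m=m(F)=\max\Big\{\frac{|J|-1}{v(J)-k}: J\subseteq F,\ |J|\ge2\Big\},$$
where $|J|$ is the number of edges of $J$. The approximate statement transfers in general when $p\gg n^{-1/m}$, by work of Conlon and Gowers [CG], Schacht [Sc] and Samotij [Sa]. The exact statement was known in the following cases.

* **Graphs.** Babai, Simonovits and Spencer [BSS] raised the question. After work of Brightwell, Panagiotou and Steger [BPS], DeMarco and Kahn [DK1, DK2] found the order of the threshold for cliques. Hoshen and Samotij [HS], and Hoshen, Samotij and Zhukovskii [HSZ], found the sharp threshold for edge-critical graphs that are *strictly 2-balanced*. The other edge-critical graphs are posed as an open problem in [HSZ].
* **The generalized triangle** $F_5=\{123,124,345\}$. Balogh, Butterfield, Hu and Lenz [BBHL] showed that $p\ge C\log n/n$ suffices. Araujo, Balogh and Luo [ABL] obtained the correct order, $\sqrt{\log n}/n$.
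* **The Fano plane.** Hoshen [Ho] found the sharp threshold, assuming $p=o(1)$.

We prove one theorem that contains all of these results.

### 1.2 The main theorem

A *pattern* $P$ is a set of $k$-multisets of $[r]$, where $k,r\ge2$. Given a vertex colouring $\sigma$ with colours in $[r]$, the *type* of a set is its multiset of colours. The *cut* $C_\sigma$ consists of the $k$-sets whose type lies in $P$. A $k$-graph is *$P$-colourable* if it lies in a cut.

Consider the probability that $k$ independent colours with distribution $x=(x_1,\dots,x_r)$ form a type in $P$. Call $P$ *regular* if this probability has a unique maximizer $x$, and all $x_i$ are positive. Let $\pi$ be the maximum.

The $k$-graph $F$ is *degree-stable* with respect to $P$ if it is not $P$-colourable and the following holds for some $\delta_0>0$ and all large $n$: every $F$-free $k$-graph on $n$ vertices with minimum degree at least $(\pi-\delta_0)\binom{n-1}{k-1}$ is $P$-colourable. Examples include nonbipartite edge-critical graphs [ES], the Fano plane [FS], the 3- and 4-uniform generalized triangles, and expansions of cliques [LMR, HLZ, LRW].

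Call $a\in[r]^k$ *bad* if its multiset is not in $P$. An *$a$-frame* is $F$ together with an ordered edge, the *root*, and a colouring $\chi$ that gives the root the colours $a$ and every other edge a type in $P$.

For a nonempty set $J$ of non-root edges, let $w(J)$ be the number of non-root vertices it covers. Then $w(J)\ge|J|/m$. An *atom* is a minimal $J$ for which equality holds. We identify two atoms if there is a colour-preserving isomorphism between them fixing the root pointwise. For an atom $A$, let
$$c_A=\frac1{\operatorname{aut}(A)}\prod_u x_{\chi(u)},$$
where $u$ ranges over its non-root vertices and automorphisms are meant in the same sense.

An *$a$-blocker* is a set of atoms containing an atom of every $a$-frame. Define
$$\kappa(y)=\min\Big\{\sum_{A\in\mathcal B}c_Ay^{|A|}:\ a\text{ is bad and }\mathcal B\text{ is an $a$-blocker}\Big\},$$
with $\kappa=\infty$ if there are no blockers. Blockers are nonempty by Lemma 5(iv). So if $\kappa$ is finite, then $\kappa(y)\sim\kappa_0y^\ell$ as $y\to\infty$, for some $\kappa_0>0$ and integer $\ell\ge1$.

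**Theorem 1.** *Let $F$ be degree-stable with respect to a regular pattern $P$. Define $p_0$ and $p_1$ as follows.*

*(a) If $\kappa=\infty$, let $p_0=cn^{-1/m}$ and $p_1=Cn^{-1/m}$, for suitable constants $c,C>0$.*

*(b) Otherwise fix $\varepsilon>0$, and let $p_0=(1-\varepsilon)\hat p$ and $p_1=(1+\varepsilon)\hat p$, where*
$$\hat p=n^{-1/m}\Big(\frac{(k-1/m)\log n}{\kappa_0}\Big)^{1/\ell}.$$

*If $p_1\le p\le1$, then with high probability (whp) every largest $F$-free subgraph of $G^k(n,p)$ is $P$-colourable. If $n^{1-k}\ll p\le p_0$, then whp none is.*

We do not know whether the threshold in case (a) is sharp.

An edge of a graph is *critical* if deleting it lowers the chromatic number.

**Corollary 2.** *Let $F$ be a graph of chromatic number $r+1\ge3$ that has a critical edge. For each critical edge $f$, let $\ell_f+1$ be the least size of a subgraph that contains $f$ and attains $m(F)$, with $\ell_f=\infty$ if there is none. Let $\ell=\max_f\ell_f$. The property that every largest $F$-free subgraph of $G(n,p)$ is $r$-partite has threshold $n^{-1/m}$ if $\ell=\infty$. Otherwise it has the sharp threshold $\hat p$, of order $n^{-1/m}(\log n)^{1/\ell}$.*

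The same dichotomy was found for the typical structure of $F$-free graphs by Engelberg, Samotij and Warnke [ESW]. Corollary 2 proves Conjecture 13.1 of [DK2], with the necessary proviso that $p=\Omega(n^{-1/m})$; see Section 7.

**Corollary 3.** *The property that every largest $F_5$-free subgraph of $G^3(n,p)$ is tripartite has the sharp threshold $\sqrt{18\log n}/n$.*

We also prove Conjecture 13.2 of [DK2], which was known for $p\gg(\log n)^2/n$ [HSZ].

**Theorem 4.** *Fix $r\ge2$ and let $p\gg\log n/n$. Whp every maximum $r$-cut of $G(n,p)$ splits the neighbourhood of every vertex into parts of size $(1/r+o(1))np$.*

### 1.3 Method

The main obstacle is that there are too many cuts for a union bound. Earlier proofs use a "core" on which all maximum cuts agree. Such a core no longer exists for cuts whose deficit is large [HSZ].

We show instead that, at every scale $t$, the cuts within $O(t)$ edges of the maximum have only $e^{o(t)}$ essentially different restrictions to $t$ random vertices (Section 3). This yields a lower-tail inequality, with the sharp Poisson exponent, that holds for all these cuts simultaneously (Section 4). Sections 5 and 6 prove the two halves of Theorem 1.

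## 2. Preliminaries

We assume that $F$ has no isolated vertices and that $\delta_0<\pi$. Put
$$N=\tbinom nk,\quad N_1=\tbinom{n-1}{k-1},\quad D_j=n^{k-j}p,\quad D=D_1,\quad y=pn^{1/m}.$$
Every nonempty $J\subseteq F$ satisfies
$$n^{v(J)}p^{|J|}\ge n^kp\,y^{|J|-1}.\tag{1}$$
Let $\Delta_j(H)$ be the maximum number of edges of $H$ containing a given $j$-set, so $\Delta_0(H)=|H|$. An $o(\cdot)$ or $O(\cdot)$ in a hypothesis refers to a bound fixed in advance. Conclusions are uniform subject to these bounds.

Let $\operatorname{mc}(G)=\max_\sigma|G\cap C_\sigma|$. The *deficit* of $\sigma$ is $\operatorname{mc}(G)-|G\cap C_\sigma|$. It changes by at most one when an edge is added or deleted. Let $\Sigma_d(G)$ be the set of colourings of deficit at most $d$.

A colouring is *balanced* if its classes have sizes $(x_i+o(1))n$. By regularity, this holds whenever $|C_\sigma|\ge(\pi-o(1))N$.

### 2.1 Deterministic facts

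For a type $b$ of size $k-1$, let $x_b$ be the probability that $k-1$ independent colours with distribution $x$ have type $b$. Put $c_0=\min_bx_b$ and $L_i=\{b:b+i\in P\}$.

**Lemma 5.**

*(i) The sets $L_i$ are distinct, and $\sum_{b\in L_i}x_b=\pi$ for each $i$.*

*(ii) Let $\sigma,\sigma'$ be balanced, and let $W$ be the set of vertices of degree at most $c_0N_1/3$ in $C_\sigma\triangle C_{\sigma'}$. Then $\sigma'=g\circ\sigma$ on $W$ for a permutation $g$ of $[r]$. If $|W|=n-o(n)$, then $g$ preserves $P$.*

*(iii) If $C_\sigma\cap C_{\sigma'}$ has minimum degree at least $(\pi-o(1))N_1$, then $\sigma'=g\circ\sigma$ for a permutation $g$ preserving $P$.*

*(iv) For each bad $a$, some $a$-frame has a root that meets every other edge in at most one vertex.*

*(v) $m>1/(k-1)$.*

*Proof.* (i) The formula is the Lagrange condition at $x$, combined with Euler's identity. If $L_i=L_j$, the maximized polynomial depends on $x_i,x_j$ only through their sum. This contradicts uniqueness.

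(ii) In a balanced cut, the links of two vertices differ in $o(N_1)$ sets if their colours agree. Otherwise they differ in at least $(c_0-o(1))N_1$ sets. Hence two vertices of $W$ have equal $\sigma$-colours exactly when they have equal $\sigma'$-colours, which gives $g$. Suppose $|W|=n-o(n)$ and exactly one of $b+i$ and $g(b+i)$ lies in $P$. Then a vertex of $W$ with $\sigma$-colour $i$ has degree at least $(c_0-o(1))N_1$ in the symmetric difference, a contradiction.

(iii) Both colourings are balanced, and by (i) we can apply (ii) with $W=[n]$.

(iv) Take a balanced cut and add an edge $e$ coloured $a$. Delete all other edges meeting $e$ in two or more vertices. The minimum degree is $(\pi-o(1))N_1$, and by (iii) the result is not $P$-colourable. So it contains $F$, necessarily using $e$.

(v) If $F$ had no Berge cycle, it could be $P$-coloured greedily. A Berge cycle with $s\ge2$ edges covers at most $s(k-1)$ vertices. ∎

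**Lemma 6.** *Let $H$ be $F$-free with at least $(\pi-o(1))N$ edges. Repeatedly delete a vertex of degree less than $(\pi-\delta_0)\binom{n'-1}{k-1}$, where $n'$ is the current order. Only $o(n)$ vertices are deleted, and the remainder is $P$-colourable.*

*Proof.* The number of edges minus $(\pi-\delta_0)\binom{n'}k$ never decreases, so it stays at least $(\delta_0-o(1))N$. The process therefore stops with $n'=\Omega(n)$, at a $P$-colourable graph. At that point the same quantity is at most $(\delta_0+o(1))\binom{n'}k$. ∎

**Lemma 7.** *For every $\eta>0$ there is $\gamma>0$ with the following property. Let $\sigma$ be balanced. Let $L$ be a $(k-1)$-graph with at least $(\pi-3\delta_0/4)N_1$ members, of which at least $\eta N_1$ have type outside $L_i$, for each $i$. Then there are $u\in V(F)$ and a $P$-colouring $\chi$ of $F-u$ such that at least $\gamma n^{v(F)-1}$ colour-preserving injections $V(F)\setminus\{u\}\to[n]$ map the link of $u$ into $L$.*

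*Proof.* Sample $n_0$ vertices, where $n_0$ is a large constant. Take $C_\sigma$ on the sample, and add a new vertex whose link is $L$ on the sample. By Chebyshev's inequality, with probability at least $1/2$ all of the following hold: the sample is nearly balanced, the resulting graph satisfies the degree condition of degree-stability, and the new link has a type outside each $L_i$. By Lemma 5(iii), the graph is then not $P$-colourable. So it contains $F$, necessarily through the new vertex. Averaging over the samples gives the claim. ∎

### 2.2 Probabilistic facts

The following are consequences of Chernoff's bounds and the union bound.

* **(G1)** If $D\to\infty$, then with probability at least $1-e^{-n}$, every $\sigma$ satisfies $|G\cap C_\sigma|=p|C_\sigma|+O(n\sqrt D)$.
* **(G2)** If $D\gg\log n$, then with probability $1-O(1/n)$ all degrees are $(1+o(1))pN_1$. Moreover, $\Delta_j(G)=O(D_j)$ if $D_j=\Omega(\log n)$, and $\Delta_j(G)=o(\log n)$ if $D_j=o(\log n)$.
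* **(G3)** If $D\gg\log n$, then with probability $1-O(1/n)$, for every $X$ of size $o(n)$, only $o(|X|D)$ edges have two or more vertices in $X$.

The next lemma combines the disjointness lemma of Erdős and Tetali [ET] and the deletion method of Rödl and Ruciński [RR].

**Lemma 8.** *Let $\Omega$ be a random set with independent coordinates. Let $Z(\Omega)=\sum_iw_i\mathbf 1\{S_i\subseteq\Omega\}$, where $w_i\ge0$ and $|S_i|\le B$. Let $s\ge1$ be an integer.*

*(i) If all $w_i=1$, the probability that $\Omega$ contains $s$ pairwise disjoint sets $S_i$ is at most $(e\,\mathbb EZ/s)^s$.*

*(ii) With probability at least $1-C^{-s}$, some $T$ with $|T|\le Bs$ satisfies $Z(\Omega\setminus T)\le C\,\mathbb EZ$.*

*Proof.* The weighted number of ordered $s$-tuples of disjoint sets in $\Omega$ has mean at most $(\mathbb EZ)^s$. It is at least $s!$ on the event in (i). It exceeds $(C\,\mathbb EZ)^s$ if (ii) fails. ∎

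We use the hypergraph removal lemma [Go, RS]: a $k$-graph with $o(n^{v(F)})$ copies of $F$ can be made $F$-free by deleting $o(n^k)$ edges.

We also use the container theorem [BMS, ST] in the following form (see [ST, Corollary 3.6 and Theorem 9.2]). For an $h$-graph $J$ with at least two edges and $\varepsilon>0$, there is $c$ with this property. Let $n\ge c$, let $n^{-1/m(J)}\le\rho\le1/c$, and let $\mathcal J$ be a family of copies of $J$ on $[n]$. Then every $h$-graph $L$ containing fewer than $\rho^{|J|}n^{v(J)}$ members of $\mathcal J$ lies in a *container* with at most $\varepsilon n^{v(J)}$ members of $\mathcal J$. The container is determined by a *fingerprint*, a tuple of at most $c$ subsets of $L$ of total size at most $c\rho n^h$. If $J$ is a single edge, the same is trivially true for all $\rho\le\varepsilon$, with fingerprint $L\cap\mathcal J$.

**Lemma 9.** *Let $y\to\infty$ and $n^hp\to\infty$. Take boundedly many fixed $h$-graphs $J_i$, each a single edge or with $m(J_i)\le m$, and families $\mathcal J_i$ of their copies. Take also a list of $e^{o(n^hp)}$ $h$-graphs $B$. For each $\varepsilon>0$ there is $\gamma>0$ such that the following holds with probability $1-e^{-\Omega(n^hp)}$.*

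*Every $L\subseteq G^h(n,p)$ with at most $\gamma n^{v(J_i)}p^{|J_i|}$ members of each $\mathcal J_i$ lies in some $L^*$ with at most $\varepsilon n^{v(J_i)}$ members of each $\mathcal J_i$, such that*
$$|L\cap B|\le p|L^*\cap B|+\varepsilon n^hp\quad\text{for every listed }B.$$

*Proof.* Take $\rho=\beta p$ for a small constant $\beta$, and let $L^*$ be the intersection of the containers. Fix the fingerprints, with union $T$, and fix $B$. The probability that $T$ is present and more than $p|L^*\cap B|+\varepsilon n^hp/2$ other edges of $L^*\cap B$ are present is at most $p^{|T|}e^{-\Omega(\varepsilon^2n^hp)}$. The sum of $p^{|T|}$ over all fingerprints is $\exp(O(\beta\log(1/\beta))n^hp)$. A union bound finishes the proof. ∎

## 3. Local rigidity of near-maximum cuts

Sections 3 and 4 use only the regularity of $P$. We begin with a one-sided inequality of Sudakov type.

**Lemma 10.** *Let $g_1,\dots,g_M$, with $M\ge2$, be functions on a probability space. Suppose $|g_i|\le1$, $\mathbb Eg_i=0$, and $\mathbb E(g_i-g_{i'})^2\ge a$ for $i\ne i'$. For independent samples $f_1,\dots,f_T$ and $0<\lambda\le1$,*
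$$\mathbb E\max_i\sum_{j\le T}g_i(f_j)=\Omega\big(\min\{\lambda aT,\ \lambda^{-1}\log M\}\big).$$

*Proof.* Let $S_i(j)$ be the partial sums, and put $\Psi(j)=\lambda^{-1}\log\sum_ie^{\lambda S_i(j)}$. Give the indices probability weights proportional to $e^{\lambda S_i(j)}$. Let $\tau$ be the first time that a weight reaches $2/3$, or $T$ if there is no such time.

For $|X|\le1$ we have $\log\mathbb Ee^X\ge\mathbb EX+\Omega(\operatorname{Var}X)$. Before time $\tau$, the weighted variance of the values $g_i(f_{j+1})$ has conditional mean at least $a/6$. Hence
$$\mathbb E\Psi(\tau)\ge\lambda^{-1}\log M+\Omega(\lambda a)\,\mathbb E\tau.$$
The difference $\Psi(\tau)-\max_iS_i(\tau)$ is always at most $\lambda^{-1}\log M$. It is at most $\lambda^{-1}\log(3/2)$ if $\tau<T$. Thus
$$\mathbb E\max_iS_i(\tau)\ge\Omega(\lambda aT)\Pr(\tau=T)+\lambda^{-1}\log(2M/3)\Pr(\tau<T).$$
Finally, $\max_iS_i$ is a submartingale. ∎

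**Theorem 11.** *There is $c_1=c_1(P)>0$ with the following property. Let $D\to\infty$ and $p\le1-\Omega(1)$. Let $t\ge1$ be an integer, and let $\alpha\to0$ satisfy*
$$\alpha^{11}\ge\beta:=D^{-c_1}+\min\{p,t^{-1/2}\}.$$
*Choose independent uniform vertices $v_1,\dots,v_t$. Let $\nu$ be the distribution obtained by choosing a uniform index $i$ and then a uniform $k$-set containing $v_i$. With probability $1-O(\alpha)$, there are fewer than $e^{\alpha t}$ colourings $\sigma'\in\Sigma_{t/\alpha}(G)$ such that every $\sigma\in\Sigma_{t/\alpha}(G)$ satisfies $\nu(C_\sigma\triangle C_{\sigma'})\le\alpha$ for one of them.*

*Proof.* We estimate in two ways the effect on $\operatorname{mc}(G)$ of adding random edges at the $v_i$. Comparisons under the addition of random edges also underlie [BPS, HSZ].

*Preparations.* Take $c_1\le1/(2k)$ and write $\Sigma=\Sigma_{t/\alpha}(G)$. If $t>nD^{1/4}$, then $r^n<e^{\alpha t}$ and we are done. So assume $t\le nD^{1/4}$, which gives $t/\alpha\le n\sqrt D$.

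On (G1), every $\sigma\in\Sigma$ has $|C_\sigma|/N\ge\pi-O(D^{-1/2}+1/n)$. By Łojasiewicz's inequality, the distance of its class proportions from $x$ is bounded by a constant times a fixed positive power of this error. So for small $c_1$, all degrees in $C_\sigma$ are $(\pi+O(\beta))N_1$. Also $\mathbb E\operatorname{mc}(G)\le(\pi+O(\beta))pN$.

Let $\xi$ be the maximum of $|\nu(B\cap G)-p\nu(B)|$ over all $B$ that are cuts or symmetric differences of two cuts. Trivially $\mathbb E\xi\le2p$. Moreover,
$$\mathbb E\sum_f\nu(f)^2\le\frac1{tN_1}+\frac1N.\tag{2}$$
There are $e^{O(n)}$ sets $B$, so Hoeffding's inequality and (2) give $\mathbb E\xi=O(t^{-1/2}+n^{-1/2})$. Hence $\mathbb E\xi=O(\beta)$.

Put $h=\lceil\alpha^{-6}\rceil$ and $T=th$. Draw $f_1,\dots,f_T$ independently from $\nu$, and let $R$ be the set of edges drawn. By (2), the expected number of repetitions is $O(Th\beta)$.

*Upper bound.* Let $C(H)$ be a maximum cut of $H$, chosen by a fixed rule. Then $\operatorname{mc}(G\cup R)-\operatorname{mc}(G)\le|C(G\cup R)\cap(R\setminus G)|$. The graph $G\cup R$ does not depend on whether $f_1\in G$. So the expected increase is at most $T(1-p)\Pr(f_1\in C(G\cup R))$.

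Adding to $G$ a uniform $k$-set through a fixed vertex $v$ has likelihood ratio $d_G(v)/(pN_1)$. It therefore changes the law of $G$ by at most $(pN_1)^{-1/2}$ in total variation. On average, at most $h$ other samples use the same index $i$ as $f_1$. Let $R'$ consist of the samples that use other indices. Then
$$\Pr\big(f_1\in C(G\cup R)\big)\le\Pr\big(f_1\in C(G\cup R'\cup\{f_1\})\big)+O(h\beta).$$
Now $f_1$ is a uniform $k$-set, independent of $(G,R')$. So the probability on the right equals
$$\frac{\mathbb E|G\cap C(G\cup R')|}{pN}\le\frac{\mathbb E\operatorname{mc}(G)}{pN}.$$
We conclude that
$$\mathbb E[\operatorname{mc}(G\cup R)-\operatorname{mc}(G)]\le T(1-p)\pi+O(Th\beta).\tag{3}$$

Put $g_\sigma=\mathbf 1_{C_\sigma\setminus G}-\nu(C_\sigma\setminus G)$ and $Z=\max_{\sigma\in\Sigma}\sum_jg_\sigma(f_j)$. For $\sigma\in\Sigma$,
$$|R\cap C_\sigma\setminus G|\le\operatorname{mc}(G\cup R)-\operatorname{mc}(G)+t/\alpha.$$
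On (G1) we also have $\nu(C_\sigma\setminus G)=(1-p)\pi+O(\beta+\xi)$. So (3) gives
$$\mathbb EZ\le t/\alpha+O(Th\beta)=O(t/\alpha).$$

*Lower bound.* With probability $1-O(\alpha)$, (G1) holds and $\xi\le\alpha^2$. Suppose in addition that $\Sigma$ contains $\lceil e^{\alpha t}\rceil$ colourings at pairwise $\nu$-distance greater than $\alpha$. Any two of them satisfy
$$\mathbb E_\nu(g_\sigma-g_{\sigma'})^2\ge(1-p)\alpha-O(\alpha^2).$$
Lemma 10 with $\lambda=\alpha^3$ then gives $\mathbb E[Z\mid G,v_1,\dots,v_t]=\Omega(t/\alpha^2)$. This conditional expectation is always nonnegative, so by Markov's inequality this situation has probability $O(\alpha)$. Otherwise, a maximal set of colourings at pairwise distance greater than $\alpha$ is as required. ∎

Call a $k$-graph $G$ *$(\mu,\delta)$-rigid* if the following holds for every power of two $t\in[\mu,\mu/\delta]$. With probability at least $0.9$ over independent uniform $v_1,\dots,v_t$, the vectors $(\sigma(v_1),\dots,\sigma(v_t))$ with $\sigma\in\Sigma_{t/\delta}(G)$ are covered by at most $e^{\delta t}$ Hamming balls of radius $\delta t$.

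**Corollary 12.** *Fix $\delta>0$, and let $D\to\infty$ and $p\le1-\Omega(1)$. If $\mu\to\infty$, then whp $G$ is $(\mu,\delta)$-rigid. If $D\ge n^{\Omega(1)}$, then with probability $1-(\log n)^{-\Omega(1)}$ it is $(\mu,\delta)$-rigid for all $\mu\ge\sqrt{\log n}$.*

*Proof.* Only $t\le nD^{1/4}$ matters. Apply Theorem 11 with $\alpha=(D^{-c_1}+t^{-1/2})^{1/11}$. By Lemma 5(ii), two balanced colourings at $\nu$-distance at most $\alpha$ agree, up to a permutation of the colours, at all but $3\alpha t/c_0$ of the $v_i$. So $r!\,e^{\alpha t}$ balls of that radius suffice. By Markov's inequality, $G$ fails the condition at scale $t$ with probability $O(\alpha)$. Sum over the relevant powers of two. ∎

## 4. A lower-tail inequality for all near-maximum cuts

In the next theorem, $\Omega$ is a random subset of a finite set containing $\binom{[n]}k$. Its coordinates are independent and may have arbitrary probabilities. We write $G=\Omega\cap\binom{[n]}k$ and $\lambda(S)=\Pr(S\subseteq\Omega)$.

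Each index $i$ in a finite set $I$ carries a nonempty subset $K_i$ of the ground set, a *label* $z_i\in[n]^w$, and a set $A_i\subseteq[r]^w$. Put $\lambda_i=\lambda(K_i)$ and $I_\sigma=\{i:\sigma(z_i)\in A_i\}$. Write $i\sim j$ if $i\ne j$ and $K_i\cap K_j\neq\emptyset$.

**Theorem 13.** *For $0<\varepsilon<1/2$ and $B\ge1$ there is $\delta>0$ with the following property. Suppose that $\mu\ge1/\delta$, $w\le B$, all $|K_i|\le B$, all $\lambda_i\le\varepsilon$, and*
$$\sum_{i:z_i=z}\lambda_i\le B\mu n^{-w}\ \text{ for every }z,\qquad\sum_{i\sim j}\lambda(K_i\cup K_j)\le\delta\mu.\tag{4}$$
*Let $\mathcal E$ be the event that $G$ is $(\mu,\delta)$-rigid and there are $\sigma\in\Sigma_{B\mu}(G)$ and a set $T$ such that*

* *$\sum_{i\in I_\sigma}\lambda_i\ge\mu$ and $|T|\le\delta\mu$;*
* *$T$ meets every $K_i\subseteq\Omega$ with $i\in I_\sigma$.*

*Then $\Pr(\mathcal E)\le e^{-(1-2\varepsilon)\mu}$.*

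*Proof.* We plant the missing sets, and show that the planted family can almost be recovered from the result. Choose $\delta\ll\gamma\ll\varepsilon,1/B,1/r$. Implicit constants depend only on $B$ and $r$. For each $\Omega\in\mathcal E$, fix a choice of $\sigma$ and $T$.

First discard the indices $i$ with $\sum_{j\sim i}\lambda(K_j\setminus K_i)\ge1$. By (4), their total $\lambda_i$ is at most $\delta\mu$. Afterwards every nonempty $S$ satisfies
$$\sum_{i:K_i\supseteq S}\lambda_i\le2\lambda(S).\tag{5}$$
Indeed, fix one index $i$ in this sum. Then $\lambda_i\le\lambda(S)$, and every other term satisfies $\lambda_j\le\lambda(S)\lambda(K_j\setminus K_i)$.

Independently of $\Omega$, let $U$ be a sequence of $\lceil\gamma\mu\rceil$ independent uniform vertices. Let $\mathcal R^+$ contain each $i$ independently with probability $\lambda_i/(1+\lambda_i)$. For $\Omega\in\mathcal E$, put $\mathcal R=\mathcal R^+\cap I_\sigma$ and $\Omega'=\Omega\cup K(\mathcal R)$, where $K(\mathcal R)=\bigcup_{i\in\mathcal R}K_i$.

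A *cluster* is a set $K_i\cup K_j$ with $i\sim j$. Call $(\Omega,U,\mathcal R)$ *good* if $\Omega\in\mathcal E$ and the following hold.

1. $|\mathcal R|\le10B\mu$, and all but $\gamma\mu$ members of $\mathcal R$ are isolated in $(\mathcal R,\sim)$.
2. Every $\sigma'\in\Sigma_{\mu/\delta}(G)$ that agrees with $\sigma$ on $U$ satisfies $\sigma'(z_i)=\sigma(z_i)$ for all but $\gamma\mu$ indices $i\in\mathcal R$.
3. Some $T'$ with $|T'|\le\gamma\mu$ meets every cluster contained in $\Omega'$.

**Step 1: $\Pr(\text{good})\ge\Pr(\mathcal E)/2-e^{-\mu}$.**

Fix $\Omega\in\mathcal E$. Since $\lambda/(1+\lambda)\le1-e^{-\lambda}$, (4) allows us to couple the labels of $\mathcal R^+$ inside a uniform Poisson process on $[n]^w$ of total intensity $B\mu$. With probability at least $0.9$, this process has at most $10B\mu$ points. In that case $U$ and the labels occupy disjoint positions in a sequence of $t$ independent uniform vertices, where $t$ is a power of two in $[20B^2\mu,40B^2\mu]$. The expected number of non-isolated members of $\mathcal R$ is $O(\delta\mu)$.

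With probability at least $0.9$, the sequence has the covering provided by rigidity. By exchangeability, we may regard the positions of $U$ as a uniformly random subset, chosen after the sequence. If $\sigma'$ violates condition 2, then the centre of its ball differs from $\sigma$ in at least $\gamma\mu-\delta t$ positions, at most $\delta t$ of which belong to $U$. For a fixed centre, the hypergeometric tail bound gives this probability $e^{-\Omega(\gamma^2\mu)}$. There are at most $e^{\delta t}$ centres. So conditions 1 and 2 hold together with conditional probability at least $1/2$.

We bound the failure of condition 3 unconditionally. A *witness* consists of a cluster $S$, a partition $S=S_0\cup\dots\cup S_a$, and distinct indices $i_1,\dots,i_a$ with $\emptyset\ne S_b\subseteq K_{i_b}$ for $b\ge1$. Its *coordinates* are the elements of $S_0$ and the indices $i_b$. It *occurs* if $S_0\subseteq\Omega$ and all $i_b\in\mathcal R^+$. Every cluster in $\Omega'$ has an occurring witness.

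By (4) and (5), the expected number of occurring witnesses is $O(\delta\mu)$. Take a maximal collection of occurring witnesses with disjoint coordinates. By Lemma 8(i), with probability at least $1-e^{-\mu}$ it has at most $\gamma\mu/(4B^2)$ members. Let $T'$ be the union of their sets $S$ and $K_{i_b}$, so $|T'|\le\gamma\mu$. Every occurring witness shares a coordinate with a member of the collection, so its cluster meets $T'$.

**Step 2: approximate recovery.**

Let $(\Omega_1,U,\mathcal R_1)$ and $(\Omega_2,U,\mathcal R_2)$ be good, with the same $\Omega'$ and with $\sigma_1=\sigma_2$ on $U$. We claim that $|\mathcal R_1\triangle\mathcal R_2|=O(\gamma\mu)$.

The sets $\Omega_1$ and $\Omega_2$ differ in $O(\mu)$ elements, so $\sigma_1\in\Sigma_{\mu/\delta}(G_2)$. By condition 2, all but $\gamma\mu$ members of $\mathcal R_2$ lie in $I_{\sigma_1}$.

Let $X$ be the union of $T_1$, $T'$, and all $K_j$ with $j\in\mathcal R_1$ that are non-isolated or meet $T'$. Then $|X|=O(\gamma\mu)$. Consider $i\in(\mathcal R_2\cap I_{\sigma_1})\setminus\mathcal R_1$. If $K_i\subseteq\Omega_1$, then $K_i$ meets $T_1$. Otherwise $i\sim j$ for some $j\in\mathcal R_1$, and $T'$ meets $K_i\cup K_j$. In either case $K_i$ meets $X$. At most $|X|$ isolated members of $\mathcal R_2$ can meet $X$. The claim follows by symmetry.

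**Step 3: counting.**

Fix $U$ and the colours of $\sigma$ on $U$. There are $e^{O(\gamma\mu)}$ choices of these colours. Write $\lambda_{\mathcal R}=\prod_{i\in\mathcal R}\lambda_i$. Given $\Omega\in\mathcal E$, the probability of an outcome $\mathcal R$ is
$$\lambda_{\mathcal R}\prod_{i\in I_\sigma}(1+\lambda_i)^{-1}\le\lambda_{\mathcal R}\,e^{-(1-\varepsilon)(1-\delta)\mu}.$$

For each $\Omega'$ arising from a good triple, choose one such triple and call its planted family $\mathcal R_0(\Omega')$. To an arbitrary good triple associate
$$\mathcal A=\mathcal R\cap\mathcal R_0,\qquad\mathcal D=\mathcal R\setminus\mathcal R_0,\qquad\Omega''=\Omega\cup K(\mathcal A).$$
For fixed $\mathcal A$ and $\Omega''$,
$$\lambda_{\mathcal A}\Pr\big(\Omega\cup K(\mathcal A)=\Omega''\big)=\frac{\lambda_{\mathcal A}}{\lambda(K(\mathcal A))}\Pr(\Omega=\Omega'')\le\Pr(\Omega=\Omega'').$$
The pair $(\Omega'',\mathcal D)$ determines $\Omega'$, and hence $\mathcal R_0$. By Step 2, it leaves at most $e^{O(\gamma\log(1/\gamma))\mu}$ choices for $\mathcal A$. Also $|\mathcal D|=O(\gamma\mu)$, so
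$$\sum_{\mathcal D}\lambda_{\mathcal D}\le\sum_{j\le O(\gamma\mu)}\frac{(B\mu)^j}{j!}\le e^{O(\gamma\log(1/\gamma))\mu}.$$
Summing over $\Omega''$ gives
$$\Pr(\text{good})\le\exp\big(-(1-\varepsilon)(1-\delta)\mu+O(\gamma\log(1/\gamma))\mu\big).$$
Together with Step 1, this proves the theorem. ∎

We return to $G=G^k(n,p)$. Given $\eta>0$, call a vertex *typical* for $\sigma$ if its link in $G$ has $(x_b\pm\eta)pN_1$ members of each type $b$.

**Lemma 14.** *Fix $\eta>0$, and let $D\gg\log n$ and $p\le1-\Omega(1)$. Whp all vertices are typical for all colourings of deficit zero. If $D\ge n^{\Omega(1)}$, then with probability $1-(\log n)^{-\Omega(1)}$, every colouring of deficit $d=o(nD)$ has at most $\eta d/D$ atypical vertices.*

*Proof.* Assume (G1) and (G2), so that the colourings in question are balanced. Put $\varepsilon=\eta/(16r^k)$. An atypical vertex has fewer than $(x_b-8\varepsilon)pN_1$ link members of some type $b$. If the conclusion fails for $\sigma$, there is a set $X$ of $s$ vertices that are deficient in the same type $b$, where $1\le s=o(n)$ and $d=O(sD)$. For $d=0$, take $s=1$.

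Fix $X$ and $b$, and put $\mu_0=(x_b-4\varepsilon)spN_1$. Index the $k$-sets with exactly one vertex in $X$, and label each by its other vertices. Let $K_i$ consist of the $k$-set and a private auxiliary element, present with probability $\varepsilon$. Let $I_\sigma$ select the labels of type $b$.

For the offending $\sigma$ we have $\sum_{I_\sigma}\lambda_i\ge\varepsilon\mu_0$, while $G$ contains at most $(1-4\varepsilon)\mu_0$ selected $k$-sets. With probability at least $(1-\varepsilon)^{(1-4\varepsilon)\mu_0}$, all their auxiliary elements are absent. Apply Theorem 13 with $\mu=\varepsilon\mu_0$ and $T=\emptyset$. The probability that $G$ is $(\mu,\delta)$-rigid and such a $\sigma$ exists is at most
$$e^{-(1-2\varepsilon)\varepsilon\mu_0}(1-\varepsilon)^{-(1-4\varepsilon)\mu_0}=e^{-\Omega(sD)}.$$
Sum over $b$ and $X$, and apply Corollary 12. ∎

*Proof of Theorem 4.* Let $P$ consist of the pairs of distinct colours. By passing to subsequences, we may assume that $p\le1-\Omega(1)$ or $p\to1$. In the first case, use Lemma 14. In the second, maximum cuts are balanced and all degrees are $n-o(n)$. ∎

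## 5. Above the threshold

### 5.1 Reductions

Call an event *very likely* if it fails with probability $o(1/\log\log n)$. If a statement is very likely for each fixed value of a positive parameter, it remains so when the parameter tends to zero slowly enough.

**Proposition 15.** *Fix $0<\varepsilon<1$. If $y\to\infty$ and $\kappa(y)\ge(1+\varepsilon)(k-1/m)\log n$, then very likely every largest $F$-free subgraph of $G$ is $P$-colourable.*

This gives the upper half of Theorem 1(b). It also gives that of (a). Indeed, if no constant $C$ worked, there would be a sequence with $y\to\infty$ along which the failure probability exceeds $1/\log\log n$.

Pass to a subsequence on which $p$, all ratios $D_j/\log n$, and all ratios $y^i/\log n$ with $i\le|F|$ converge in $[0,\infty]$. Lemma 5(v) gives $D\ge n^{\Omega(1)}$. Assume (G1)–(G3), and let $H$ be any largest $F$-free subgraph. Then $|H|\ge\operatorname{mc}(G)=(\pi+o(1))pN$.

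If $p\to1$, apply Lemma 6 to $H$, and extend the resulting colouring arbitrarily to the deleted vertices. Each deleted vertex lies in $(\pi-o(1))N_1$ edges of $G$ that belong to the cut and have all their other vertices undeleted. This exceeds the number of edges lost when it was deleted. By maximality, no vertex was deleted, and we are done.

So let $p\le1-\Omega(1)$. Say that $G$ is *rigid* if it is $(\mu,\delta_n)$-rigid for all $\mu\ge\sqrt{\log n}$, where $\delta_n\to0$ slowly. This is very likely by Corollary 12.

Choose $\sigma$ maximizing $|H\cap C_\sigma|$, and put
$$Q=H\setminus C_\sigma,\qquad q=|Q|,\qquad M=(G\cap C_\sigma)\setminus H.$$
Since $|H|\ge\operatorname{mc}(G)$,
$$|M|+\operatorname{deficit}(\sigma)\le q.\tag{6}$$

Apply Lemma 9 to the family of all copies of $F$, listing the complete $k$-graph and the complements of all cuts. The container of $H$ has at least $(\pi-o(1))N$ edges and $o(n^{v(F)})$ copies of $F$. By the removal lemma and Lemma 6, it has $o(n^k)$ edges outside some cut. So very likely $q=o(n^kp)$, and $\sigma$ is balanced by (6).

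We assume $q\ge1$ and seek a contradiction.

### 5.2 An extension lemma

Fix an ordered set $R\subseteq V(F)$, a colouring $\chi$ of $V(F)\setminus R$, and disjoint edge sets $F_1,F_2\subseteq F$. Let $\mathcal S$ be a nonempty family of ordered $|R|$-sets in $[n]$. Let $\Phi$ be the set of injections $V(F)\to[n]$ that send $R$ to a member of $\mathcal S$, and let $\phi,\phi'$ be independent uniform members of $\Phi$. Call $\phi$ *$\sigma$-proper* if $\sigma\circ\phi=\chi$ outside $R$.

**Lemma 16.** *Fix $\gamma>0$ and let $\mu=\Omega(\log n)$. Let $\mathcal Y$ be a family of $k$-graphs, each with $O(\mu)$ edges, such that $\sum_{Y\in\mathcal Y}p^{|Y|}\le e^{O(\mu)}$. Suppose that*
$$\mathbb E\Big[p^{-|\phi(F_1\cup F_2)\cap\phi'(F_1\cup F_2)|}\,\mathbf 1\{\phi(F_2)\cap\phi'(F_2)\ne\emptyset\}\Big]=o(1/\mu).\tag{7}$$
*With probability $1-e^{-\omega(\mu)}$, either $G$ is not rigid or the following holds. Let $\sigma$ be any colouring of deficit $O(\mu)$. Let $Y\in\mathcal Y$ satisfy $Y\subseteq G$ and*
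$$\Pr\nolimits_\phi\big(\phi\text{ is $\sigma$-proper},\ \phi(F_1)\subseteq Y\setminus T\big)\ge\gamma p^{|F_1|}\quad\text{whenever }|T|\le\gamma\mu.\tag{8}$$
*Then, for every set $M$ of $O(\mu)$ edges, some $\sigma$-proper $\phi$ has $\phi(F_1)\subseteq Y$ and $\phi(F_2)\subseteq G\setminus M$.*

*Proof.* We may assume $F_2\ne\emptyset$. Write $X=\phi(F_2)\cap\phi'(F_2)$, and define
$$Z_1(Y)=p^{-|F_1|}\Pr\nolimits_\phi(\phi(F_1)\subseteq Y),$$
$$Z_2(Y)=p^{-2|F_1|}\,\mathbb E_{\phi,\phi'}\big[p^{-|X|}\mathbf 1\{X\ne\emptyset,\ \phi(F_1)\cup\phi'(F_1)\subseteq Y\}\big].$$
Then $\mathbb EZ_1(G)=1$, and $\mathbb EZ_2(G)=o(1/\mu)$ by (7).

Fix an arbitrary constant $A$. By Lemma 8(ii), with probability at least $1-e^{-A\mu}$, deleting at most $\gamma\mu$ edges from $G$ makes $Z_1=O(1)$ and $Z_2=o(1/\mu)$. The constants here depend on $A$. By monotonicity, we need only consider those $Y$ for which some $T_Y$ of size at most $\gamma\mu$ gives these bounds for $Y\setminus T_Y$.

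Fix such a $Y$, the set $T_Y$, and the restriction of $\sigma$ to $V(Y)$. Condition on $Y\subseteq G$. Let $I$ consist of the $\phi$ with $\phi(F_1)\subseteq Y\setminus T_Y$ that have the correct colours on $V(F_1)\setminus R$. Label $\phi$ by its values on the $w$ vertices outside $R\cup V(F_1)$, and let $I_\sigma$ select the $\sigma$-proper maps.

Put $\mu'=A'\mu$ for a large constant $A'$, and $\lambda=\mu'p^{-|F_1|}/|\Phi|$. The diagonal terms of (7) show that $\lambda=o(p^{|F_2|})$. Let $K_\phi$ consist of $\phi(F_2)$ and a private auxiliary element, whose probability is chosen so that $\lambda_\phi=\lambda$.

Each label occurs at most $(1+o(1))|I|n^{-w}$ times, and $\lambda|I|=\mu'Z_1(Y\setminus T_Y)=O(\mu')$. The second sum in (4) is at most $\mu'^2Z_2(Y\setminus T_Y)=o(\mu')$. Finally, (8) gives $\lambda|I_\sigma|\ge\gamma\mu'$.

So Theorem 13 applies with parameter $\gamma\mu'$, with $\varepsilon=1/4$, and with $B$ independent of $A'$. For large $A'$, both the deficit and $|M|$ lie within the ranges it allows. The conditional failure probability is then at most $e^{-\gamma\mu'/2}$. Multiplying by $p^{|Y|}$ and summing over $Y$ and its colourings costs a factor $e^{O(\mu)}$, independently of $A'$. For large $A'$, the total is at most $e^{-A\mu}$. ∎

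### 5.3 Removing large degrees from $Q$

For $R\subseteq V(F)$, let $F_R$ be the set of edges containing $R$. Call an ordered $j$-set $S$ *$\gamma$-rich* if there are an ordered $j$-set $R\subseteq V(F)$ and a colouring $\chi$ of $V(F)$ such that:

* $\chi(R)=\sigma(S)$, and every edge of $F\setminus F_R$ has its type in $P$;
* for every $T$ with $|T|\le\gamma D_j$, at least $\gamma n^{v(F)-j}p^{|F_R|}$ colour-preserving injections send $R$ to $S$ and $F_R$ into $H\setminus T$.

**Lemma 17.** *Fix $\gamma>0$ and $j\ge1$ with $D_j=\Omega(\log n)$. Very likely, every family $\mathcal S$ of $\gamma$-rich $j$-sets with $\Delta_i(\mathcal S)=o(n^{j-i})$ for all $0\le i<j$ has size $o(q/D_j)$.*

*Proof.* It suffices to exclude families of size $s=\Omega(q/D_j)$ whose members use the same $R$ and $\chi$. Put $\mu=sD_j$, $F_1=F_R$ and $F_2=F\setminus F_R$. By (6), the deficit and $|M|$ are $O(\mu)$.

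Let $\mathcal Y$ consist of all graphs with $O(\mu)$ edges, each edge containing a member of $\mathcal S$. Then $\sum_Yp^{|Y|}\le(1+p)^{sn^{k-j}}\le e^\mu$. By (G2), the edges of $H$ that contain a member of $\mathcal S$ form some $Y\in\mathcal Y$. For small $\gamma'$, any set of $\gamma'\mu$ edges has degree at most $\gamma D_j$ at half or more of the members of $\mathcal S$. So (8) holds with constant $\gamma'$.

To check (7), fix $\phi$. Take $J\subseteq F$ that contains an edge of $F_2$ and covers exactly $i$ vertices of $R$. By (1),
$$p^{-|J|}\Pr\big(\phi'(J)\subseteq\phi(F)\big)=O\Big(\frac{\Delta_i(\mathcal S)}{s\,n^{v(J)-i}p^{|J|}}\Big)=O\Big(\frac{\Delta_i(\mathcal S)}{n^{j-i}}\cdot\frac{y^{1-|J|}}\mu\Big).$$
If $|J|\ge2$, this is $o(1/\mu)$ because $y\to\infty$. If $|J|=1$, it is $o(1/\mu)$ because $i<j$.

Lemma 16 now produces a copy of $F$ in $H$, a contradiction. Its failure probability is $e^{-\omega(s\log n)}$, which permits a union bound over all $\mathcal S$. ∎

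**Lemma 18.** *Very likely there is $Q_*\subseteq Q$ with $|Q_*|=\Omega(q)$ and $\Delta_j(Q_*)=o(D_j+\log n)$ for all $0\le j\le k$.*

*Proof.* **Vertices.** Fix $\eta>0$ and let $X=\{v:d_Q(v)\ge\eta D\}$. Then $|X|=O(q/D)=o(n)$. Use Lemma 14 with its parameter tending slowly to zero, so that only $o(q/D)$ vertices are atypical. Let $X_1$ consist of the typical $v\in X$ with $d_H(v)\ge(\pi-\delta_0/2)pN_1$. Let $X_2$ consist of the other typical vertices of $X$.

We claim that every $v\in X_1$ is $\gamma$-rich for some $\gamma=\gamma(\eta)>0$. Let $L$ be its link in $H$. Recolouring $v$ cannot improve $\sigma$, so for each $i$ at least $\eta D$ members of $L$ have type outside $L_i$. Fix $\eta'\ll\eta,\delta_0$.

Suppose first that $F$ is linear, so that its links are matchings. Call a type *popular* if it occurs at least $\eta'D$ times in $L$. By typicality, Lemma 7 applies to the family of all $(k-1)$-sets of popular type. It gives $u$ and $\chi$ for which all link edges of $u$ have popular types. Since $\Delta_2(G)=o(D)$, we can embed these edges greedily into $L$, in $\Omega(D)$ ways each, even after $\eta'D/2$ members of $L$ are deleted. Each remaining vertex has $\Omega(n)$ possible images. This proves the claim for linear $F$.

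If $F$ is not linear, then $k\ge3$ and $m\ge1/(k-2)$, so $D\gg n$. We can therefore apply Lemma 9 to the link of $v$ in $G$ simultaneously for all $v$ and $\sigma$. For each pair $(u,\chi)$ as in Lemma 7, use the colour-preserving copies of the link $J$ of $u$. Such a link is a single edge or has $m(J)\le m$. List the complete $(k-1)$-graph and, for each $i$, the sets of type outside $L_i$.

Let $|T|\le\eta'D$. If $L\setminus T$ had few copies from every family, its container would contradict Lemma 7. So for some $(u,\chi)$ it has $\Omega(n^{v(J)}p^{|J|})$ copies. A single pair $(u,\chi)$ works for all $T$ of size at most $\gamma D$, since otherwise we could delete the union of the boundedly many offending sets. This proves the claim.

Lemma 17 now gives $|X_1|=o(q/D)$. For $v\in X_2$, typicality gives
$$d_M(v)-d_Q(v)=d_{G\cap C_\sigma}(v)-d_H(v)\ge\delta_0d_Q(v)/4.$$
By (G3) and (6), $\sum_{v\in X_2}d_M(v)\le(1+o(1))q$. So at most $(1+o(1))q/(1+\delta_0/4)$ edges of $Q$ meet $X$, and at least $\delta_0q/6$ avoid it. Letting $\eta\to0$ slowly gives $Q_1\subseteq Q$ with $|Q_1|=\Omega(q)$ and $\Delta_1(Q_1)=o(D)$.

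**Larger sets.** Let $j\ge2$ and $D_j=\Omega(\log n)$. Suppose that $|Q_{j-1}|=\Omega(q)$ and $\Delta_i(Q_{j-1})=o(D_i)$ for all $i<j$. For fixed $\eta$, let $\mathcal S$ consist of the $j$-sets of degree at least $\eta D_j$ in $Q_{j-1}$. Double counting gives $\Delta_i(\mathcal S)=o(n^{j-i})$ for $i<j$.

Each $S\in\mathcal S$ is $\gamma$-rich for some $\gamma=\gamma(\eta)$. To see this, order the edges through $S$ so that $S$ comes first. Then $\Omega(D_j)$ of them have the same bad colour vector $a$. Use the frame of Lemma 5(iv), with $R$ its first $j$ root vertices. Then $F_R$ consists of the root alone, and each surviving edge extends in $\Omega(n^{v(F)-k})$ ways.

By Lemma 17 and (G2), only $o(q)$ edges contain a member of $\mathcal S$. Delete them and let $\eta\to0$ slowly to obtain $Q_j$. Once $D_j=o(\log n)$, (G2) supplies the required bound. ∎

### 5.4 Choosing a sparse set of roots

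Order the edges of $Q_*$. By discarding some of them, we may assume that all have the same bad colour vector $a$.

Call an atom $A$ *cheap* if $y^{|A|}=o(\log n)$, and *borderline* if $y^{|A|}=\Theta(\log n)$. All borderline atoms have the same number of edges, and the same number of non-root vertices. Call an $a$-frame *usable* if it has no cheap atom.

Let $J$ be a nonempty set of non-root edges of a usable frame, covering $j(J)$ root vertices. Put $N_J=n^{w(J)}p^{|J|}$. Then
$$N_J\ge D_{j(J)},\qquad N_J=\Omega(\log n),\qquad N_J\gg\log n\ \text{ unless $J$ is a borderline atom}.\tag{9}$$
The first bound follows from (1). For the others, either $w(J)>|J|/m$ and $N_J\ge n^{\Omega(1)}$, or $N_J=y^{|J|}$ and $J$ contains an atom.

Distinct atoms $A,A'$ of one frame share no non-root vertex. To see this, suppose they share $t$ such vertices. The inequality $w(A\cup A')\ge|A\cup A'|/m$ gives
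$$t\le|A\cap A'|/m\le w(A\cap A')\le t.$$
By minimality, $A\cap A'=\emptyset$, and so $t=0$.

For ordered $k$-sets $e,e'$, define
$$g(e,e')=\sum\mathbb E\big[p^{-|K\cap K'|}\mathbf 1\{K\cap K'\ne\emptyset\}\big].$$
The sum is over pairs of usable frames. The sets $K,K'$ are the images of their non-root edges under independent uniform injections sending the roots to $e,e'$. For fixed $e$, (9) and Lemma 18 give
$$\sum_{e'\in Q_*}g(e,e')=O\Big(\sum_J\frac{\Delta_{j(J)}(Q_*)}{N_J}\Big)\le\zeta,$$
where $\zeta\to0$ is a deterministic sequence. We may take $\zeta\ge1/\log n$.

As in [HS], we keep a fraction of the edges slightly larger than $1/\log n$. Put $s=\lceil\zeta^{-1/2}|Q_*|/\log n\rceil$ and $\mu=s\log n$, so that $q=o(\mu)$. Averaging over the $s$-subsets of $Q_*$ gives $\mathcal S\subseteq Q_*$ of size $s$ with
$$\sum_{e\ne e'\in\mathcal S}g(e,e')\le2\zeta^{1/2}s/\log n.\tag{10}$$
We now fix $a$ and a family $\mathcal S$ satisfying (10), and bound the probability that they arise in this way. There are at most $n^{ks}$ families of size $s$. So events of probability $e^{-\omega(\mu)}$ can be ignored.

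### 5.5 Proof of Proposition 15

A *rooted copy* is a pair $(e,K)$, where $e\in\mathcal S$ and $K$ is the image of a borderline atom of a usable frame under an injection sending the root to $e$. It is an *$A$-copy* if it is such an image of $A$ under a colour-preserving injection. This holds for at most one $A$. There are $(c_A+o(1))n^{w(A)}$ $A$-copies at each $e$, and all lie in $C_\sigma$.

Two distinct rooted copies *collide* if they share an edge, or have the same root and share a non-root vertex. We claim that the expected number of collisions in $G$ is $o(\mu)$.

For different roots, it is $O(\log^2n)\sum_{e\ne e'}g(e,e')=o(\mu)$ by (10). For equal roots, suppose the copies share $t\ge1$ non-root vertices and an edge set $J$. Then $J$ corresponds to a proper subset of an atom, so $n^tp^{|J|}\ge n^{\Omega(1)}$. Such pairs contribute $sn^{-\Omega(1)}$. This proves the claim.

By Lemma 8(i), with probability $1-e^{-\omega(\mu)}$ there is a set $T_0$ of $o(\mu)$ edges such that $G\setminus T_0$ has no collisions.

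Let $\gamma>0$ be a small constant. For $e\in\mathcal S$, let $\mathcal B_e$ consist of the borderline atoms $A$ of usable frames that have fewer than $\gamma\log n$ $A$-copies at $e$ in $H\setminus T_0$. Call $e$ *blocked* if $\mathcal B_e$ contains an atom of every usable frame.

**Case 1: at least $(1-\gamma)s$ roots are blocked.** For a blocked root $e$, the set $\mathcal B_e$ together with the cheap atoms is a blocker. Hence
$$\sum_{A\in\mathcal B_e}c_Ay^{|A|}\ge\kappa(y)-o(\log n).$$
In particular borderline atoms exist, so $n^kp=n^{k-1/m+o(1)}$.

Fix the blocked roots and their sets $\mathcal B_e$, in one of $e^{O(s)}$ ways. Condition on $\mathcal S\subseteq G$. Apply Theorem 13 to the rooted copies $(e,K)$ for which $e$ is blocked and $K$ avoids $\mathcal S$. Label them by their non-root vertices, and let $I_\sigma$ select the $A$-copies with $A\in\mathcal B_e$. No $A$-copy has been lost, because $\mathcal S\cap C_\sigma=\emptyset$. Thus
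$$\sum_{i\in I_\sigma}\lambda_i\ge(1+\varepsilon/2)(k-1/m)\mu.$$

Each label carries weight $O(\mu n^{-w})$, and the collision estimate gives the second condition in (4). The constant $B$ does not depend on $\gamma$. Let $T$ consist of $M$, $T_0$, and one edge of each selected copy in $H\setminus T_0$. Then $T$ meets every selected copy in $G$, and $|T|=O(\gamma\mu)$.

For small $\gamma$, Theorem 13 therefore bounds the probability of this case, with $G$ rigid, by
$$p^s\exp\big(-(1+\varepsilon/4)(k-1/m)s\log n\big).$$
The sum over all $\mathcal S$ and all $s\ge1$ is $n^{-\Omega(1)}$.

**Case 2: at least $\gamma s$ roots are not blocked.** Then there are one usable frame and $\Omega(s)$ roots $e$ such that the frame has no atom in $\mathcal B_e$. Let $R$ be its root, $F_1$ the union of its borderline atoms, and $F_2$ the set of its other non-root edges.

At each of these roots, choose $\lceil\gamma\log n\rceil$ $A$-copies in $H\setminus T_0$ for each borderline atom $A$ of the frame. Let $Y$ be their union. It belongs to the family $\mathcal Y$ of unions of $O(\mu)$ edge-disjoint rooted copies, and
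$$\sum_{Y\in\mathcal Y}p^{|Y|}\le\prod_{(e,K)}(1+p^{|K|})\le e^{O(\mu)}.$$

Delete any $\gamma'\mu$ edges, where $\gamma'$ is small. Then $\Omega(s)$ roots still retain half of their copies of each atom. Copies at one root are vertex-disjoint outside the root, as are the atoms of the frame. So if the frame has $b$ borderline atoms, there remain $\Omega\big(s(\log n)^bn^{v(F)-k-w(F_1)}\big)$ proper injections mapping $F_1$ into $Y$. Since $n^{w(F_1)}p^{|F_1|}=\Theta((\log n)^b)$, this gives (8).

In (7), pairs with different roots contribute $o(1/\mu)$ by (10). Pairs with equal roots contribute $O(s^{-1}\sum_JN_J^{-1})$, where $J$ ranges over sets of non-root edges containing an edge of $F_2$. No such $J$ is a borderline atom, so this is $o(1/\mu)$ by (9).

Lemma 16 now gives a copy of $F$ in $H$, except with probability $e^{-\omega(\mu)}$. This contradiction proves Proposition 15. ∎

## 6. Below the threshold

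It suffices to find an $F$-free subgraph with more than $\operatorname{mc}(G)$ edges.

First let $p\gg n^{1-k}$ and $y\le c$. A subgraph $J\subseteq F$ attaining $m$ has $O(cn^kp)$ expected copies in $G$. For small $c$, Lemma 8(i) shows that whp a maximal edge-disjoint collection of these copies covers at most $(1-\pi)pN/2$ edges. Deleting these edges leaves an $F$-free graph larger than $\operatorname{mc}(G)=(\pi+o(1))pN$. This completes Theorem 1(a).

It remains to treat $y\ge c$ and $\kappa(y)\le(1-\varepsilon)(k-1/m)\log n$. Here $y=n^{o(1)}$, $p\le n^{-\Omega(1)}$ and $D\ge n^{\Omega(1)}$. As in [HSZ], we modify $G$ locally without changing its maximum cuts.

Let $a$ and $\mathcal B$ attain $\kappa(y)$. Let $\sigma=\sigma(G)$ be the first colouring of deficit zero in a fixed order. For an ordered $k$-set $e$ coloured $a$, let $\mathcal K_e$ be the family of colour-preserving copies, rooted at $e$, of the atoms in $\mathcal B$.

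Call $e$ *free* if $e\in G$ and no member of $\mathcal K_e$ lies in $G$. In that case $(G\cap C_\sigma)\cup\{e\}$ is $F$-free, since a copy of $F$ would be an $a$-frame rooted at $e$. So we must show that whp some $e$ is free.

Whp $\sigma$ is balanced and the following hold. Copies here are uncoloured, and $c'>0$ is a constant.

* **(T1)** There is a set $W$ of at least $n-n^{1-c'}$ vertices inside which all cuts of deficit at most $n^{c'}$ coincide.
* **(T2)** Each ordered $k$-set is the root of at most $n^{o(1)}$ copies of atoms in $G$. Each edge lies in at most $n^{o(1)}$ copies in $G$ of an atom together with its root edge.
* **(T3)** For all but $o(n^k)$ ordered $k$-sets $e$, the copies of atoms in $G$ rooted at $e$ are pairwise edge-disjoint and lie inside $W$.

Property (T1) follows from Theorem 11 with $t=1$ and $\alpha=\beta^{1/11}$, Markov's inequality, and Lemma 5(ii). Note that $e^\alpha<2$, so the theorem supplies a single colouring.

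For the others we use a moment bound. Let $J$ be a fixed $k$-graph and $R\subseteq V(J)$. Let $Z$ count the extensions of a given placement of $R$ that map all edges not inside $R$ into $G$. Put
$$E=\max_{R\subseteq R'\subseteq V(J)}n^{v(J)-|R'|}p^{|J|-|J[R']|}.$$
Choose $i$ extensions successively, letting $R'$ be the set of vertices mapped to previously used vertices. This gives $\mathbb EZ^i=O(E^i)$ for each fixed $i$. Hence whp $Z\le n^{o(1)}E$ for all placements.

If $J$ is an atom with its root edge and $R$ is an edge of $J$, then (1) gives $E\le n^{o(1)}$. This proves (T2).

If $J$ is an atom with its root vertices but without the root edge, and $R$ is one vertex, then (1) gives $E\le n^{k-1+o(1)}$. So only $o(n^k)$ roots have a copy leaving $W$. Finally, the intersection of two distinct copies is a proper subset of at least one of them. By minimality of atoms, the expected number of edge-sharing pairs at a given root is $n^{-\Omega(1)}$. This proves (T3).

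Let $\mathcal A$ be the set of graphs that have these properties and no free $e$. Each $G\in\mathcal A$ has $\Omega(n^k)$ ordered sets $e\subseteq W$ that are coloured $a$, are not edges of $G$, and satisfy (T3). For each of them, form $G'$ by adding $e$ and deleting the edges of all members of $\mathcal K_e$ that lie in $G$.

Only $n^{o(1)}$ edges change, and all lie inside $W$. By (T1), $\sigma(G')=\sigma(G)$, so $e$ is free in $G'$. Any other free set of $G'$ is a reordering of $e$, or has lost a copy of an atom through a deleted edge. By (T2), $G'$ has at most $n^{o(1)}$ free sets.

Thus $G'$ determines $e$ up to $n^{o(1)}$ choices. Given $G'$ and $e$, we recover $G$ by deleting $e$ and adding pairwise disjoint members of $\mathcal K_e$. The sum of $\Pr(G)/\Pr(G')$ over these possibilities is at most
$$\frac1p\prod_{K\in\mathcal K_e}\Big(1+\Big(\frac p{1-p}\Big)^{|K|}\Big)\le\frac1p\,e^{(1+o(1))\kappa(y)}.$$
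Double counting gives
$$\Pr(\mathcal A)\le\frac{n^{o(1)}e^{(1+o(1))\kappa(y)}}{n^kp}\le n^{-\varepsilon(k-1/m)+o(1)}.$$
This completes the proof of Theorem 1. ∎

## 7. Applications

**Edge-critical graphs (Corollary 2).** Let $P$ consist of the pairs of distinct colours. The roots of frames are exactly the critical edges. The smallest atom of a frame rooted at $f$ has $\ell_f$ edges. So blockers exist exactly when $\max_f\ell_f<\infty$, and then $\kappa(y)=\Theta(y^{\max_f\ell_f})$.

For example, every book $K_{1,1,t}$ has $m=2$ and $\kappa(y)=y^2/2$. Its sharp threshold is therefore $\sqrt{3\log n/n}$.

DeMarco and Kahn [DK2, Conjecture 13.1] predicted that the threshold is at most a constant times the threshold for every edge of $G$ to be critical in some copy of $F$. Suppose that $\ell<\infty$ and $y^\ell=c\log n$ with $c$ small. The switching of Section 6, with colours ignored, shows that whp some edge of $G$ is the root of no atom with at most $\ell$ edges. That edge is critical in no copy of $F$. So Corollary 2 proves the conjecture when $\ell<\infty$.

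When $\ell=\infty$, the condition $p=\Omega(n^{-1/m})$ must be added, and Corollary 2 shows that it suffices. For instance, the disjoint union of $K_3$ and $K_{4,4}$ has threshold $n^{-2/5}$, although every edge is critical in a copy of it already at $p=n^{-1/2+o(1)}$.

**The generalized triangle (Corollary 3).** Here $P=\{123\}$, $x_i=1/3$ and $m=1$. A frame rooted at $123$ or $124$ has a one-edge atom, so all such frames can be blocked at cost $O(y)$.

In a frame rooted at $345$, the vertices $3,4$ have the same colour and $1,2$ have the other two colours. Its only atom is $\{123,124\}$, with $c_A=1/9$. Every bad $a$ has at least one such atom, and $a=(1,1,2)$ has exactly one. Hence $\kappa(y)=y^2/9+O(y)$ and $\hat p=\sqrt{18\log n}/n$.

**The 4-uniform generalized triangle** $\{1234,1235,4567\}$. Here $m=1$. Every bad $a$ has a frame rooted at $4567$, and that frame has no atom. The threshold is $1/n$, with no logarithmic factor.

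**Expansions of cliques.** Let $r\ge k\ge3$, and add $k-2$ private vertices to each edge of $K_{r+1}$. The pattern consists of the sets of $k$ distinct colours. The only atom of a frame consists of all its non-root edges, and the cheapest bad vector has exactly one pair of equal colours. Counting the copies gives
$$\frac1m=k-2+\frac2{r+2},\qquad\ell=\binom{r+1}2-1,\qquad\kappa_0=r^{1-r}\Big(\binom{r-2}{k-2}r^{2-k}\Big)^{\ell}.$$

**The Fano plane.** Here $m=3/2$ and $\kappa(y)=5y^6/64$. We recover the threshold $(448/15)^{1/6}n^{-2/3}(\log n)^{1/6}$ of [Ho], without the restriction $p=o(1)$.
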